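\documentclass[fleqn]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathsf{E}\,}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}{Assumption}
\newtheorem{example}{Example}

\title{The Detection Boundary for Abrupt and Gradual Location Changes\\ in Functional Time Series with Unknown Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
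Change point tests for functional data can gain power by weighting with the covariance operator, but this operator has to be learned from the same $n$ curves. We determine how large the gain can be. For every sequence of eigenvalues and every offset, we find the minimax detection rate in the regularized Mahalanobis distance, up to a constant factor in the sample size. In effect, the first $n$ principal components can be standardized at no cost, and the others cannot be standardized at all. A single test without tuning parameters attains the rate up to at most an iterated logarithm, for abrupt and gradual changes, under time dependence and with slightly more than two moments. It regularizes the product of two sample covariance operators; adding an offset to one sample covariance operator does not attain the rate, however the offset is chosen. Up to logarithmic factors, the test is also optimal against each individual change among basis-free tests that keep their power when the noise is reduced. For polynomially decaying eigenvalues we obtain exact orders. For example, a change that is as rough as the errors has detection boundary $n^{-3/4}$ rather than $n^{-1/2}$.
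\end{abstract}

\section{Introduction}\label{sec_intro}

Tests for a change in the mean of a functional time series differ mainly in their use of the covariance. \citet{berkes} and \citet{aston12} standardize a few principal components and discard the rest. The fully functional tests of \citet{sharipov} and \citet{aue} keep all components and standardize none. \citet{krw} combine the two ideas by weighting the CUSUM process with $(\hat C+\hat\lambda_1\operatorname{Id})^{-1/2}$, where $\hat\lambda_1$ is the largest eigenvalue of the covariance estimator $\hat C$. They derive null limits and consistency for abrupt and gradual changes. Their work raises the question studied here: how much can \emph{any} procedure gain from a covariance that it does not know?

Let $\cH$ be an infinite-dimensional real separable Hilbert space and consider the model
\begin{equation}\label{eq_model}
X_i=\mu+g\Big(\frac in\Big)\Delta+\varepsilon_i,\qquad i=1,\dots,n,
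\end{equation}
with $\mu,\Delta\in\cH$ and a change function $g:[0,1]\to\R$. We test $H_0:\Delta=0$. The errors are centered and stationary, with long-run covariance operator $C=\sum_{h\in\mathbb Z}\E\varepsilon_0\otimes\varepsilon_h$ and eigenvalues $\lambda_1\ge\lambda_2\ge\dots$. Both $\Delta$ and the error law may depend on $n$. We write $C+\rho$ for $C+\rho\operatorname{Id}$ and measure a change by
\[
D_\rho(\Delta)=\ip{\Delta}{(C+\rho)^{-1}\Delta},\qquad\rho>0.
\]
For the offset $\rho=\lambda_1$ this is within a factor two of $\|\Delta\|^2/\lambda_1$. As $\rho\downarrow0$ it increases to the squared Mahalanobis norm, which may be infinite. The answer to our question is expressed through
\begin{equation}\label{eq_R}
R_m(\rho)^2=\sum_{k\le m}\min\Big(1,\frac{\lambda_k}{\rho}\Big)^2+\frac{\sigma_m^2}{\rho^2},\qquad\sigma_m^2=\sum_{k>m}\lambda_k^2 .
\end{equation}
For independent Gaussian errors with known $C$, classical arguments \citep{ingster} place the detection boundary at $nD_\rho(\Delta)\asymp R_\infty(\rho)$. We show that for unknown $C$ it lies at
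\[
nD_\rho(\Delta)\asymp R_m(\rho)\qquad\text{with } m\asymp n .
\]
No eigenvalue gaps, decay rates or lower bounds on $\rho$ are needed.

The closest earlier results fall into three groups. First, \citet{zhao} combine ridge CUSUM statistics for functional time series over a fixed grid of offsets. \citet{lixu}, building on \citet{li20}, treat independent vectors whose dimension is proportional to $n$. These papers derive the null limits and the local power of particular statistics. Second, \citet{liu21} and \citet{blanchard} obtain minimax rates for a general covariance in the unweighted norm. This corresponds to $\rho=\lambda_1$, where $R_m$ does not depend on $m$ and the cost of an unknown covariance is invisible. \citet{aoshima} improve on unweighted tests by removing finitely many strong spikes. Third, regularized kernel tests go back to \citet{harchaoui}. \citet{hagrass} prove minimax optimality of such two-sample tests over smoothness classes of distributions, for bounded kernels, independent data and polynomial or exponential eigenvalue decay. To our knowledge, neither the lower bound caused by the term $\sigma_m$ nor a test attaining \eqref{eq_R} for all spectra was known, even for two independent Gaussian samples.

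\paragraph*{Contributions and Outline:}
Section~\ref{sec_test} introduces a cross-weighted test. We bound its size in finite samples (Theorem~\ref{thm_level}) and show that it detects changes at the rate \eqref{eq_R} under time dependence, up to an iterated logarithm (Theorem~\ref{thm_power}). Section~\ref{sec_boundary} shows that this rate is optimal in three senses: in the minimax sense among all tests (Theorem~\ref{thm_minimax}), for each individual change up to logarithms (Theorem~\ref{thm_individual}), and exactly in order under polynomial decay (Theorem~\ref{thm_poly}). Proposition~\ref{prop_offset} shows that tuning the offset of the weighted CUSUM statistic is not enough. The proofs are in the appendix.

\section{A Fully Functional Cross-Weighted Test}\label{sec_test}

\subsection{Test Statistic}

The components beyond the $n$-th contribute about $\sum_{k>n}\lambda_k$ to $\|X_i\|^2$, but only about $\sigma_n$ to the inner product of two independent curves. The first contribution acts as a hidden offset, as is known from overparametrized regression \citep{bartlett}. We avoid it by using only inner products between different subsamples. This device is related to the statistic of \citet{chenqin} and to split-sample instrumental variables \citep{angrist}.

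\subsubsection{Splitting the sample}
Let $n\ge48$, $q=\lceil n^{1/3}\rceil$ and $\ell=\lfloor n/(12q)\rfloor$. Cut $\{1,\dots,12q\ell\}$ into consecutive stretches of length $\ell$. For $t=1,\dots,6$ and $b=1,\dots,q$, the \emph{block} $I_{t,b}$ is stretch number $12(b-1)+2t-1$. \emph{Part} $t$ consists of the observations with index in $I_t=\bigcup_bI_{t,b}$. Thus each part is spread over the whole observation period, and any two blocks are separated by a gap.

Let $\hat C_t$ be the sample covariance operator of part $t$, centered at the mean of that part and with divisor $q\ell$. Put
\[
V_{t,b}=\sum_{i\in I_{t,b}}X_i,\qquad\psi_r(b)=\cos\frac{\pi r(b-1/2)}{q},\qquad Y_r=\frac1{\sqrt{q\ell}}\sum_{b=1}^q\psi_r(b)V_{5,b},\qquad1\le r<q .
\]
Note that $\sum_b\psi_r(b)=0$ and $\sum_b\psi_r(b)^2=q/2$.

\subsubsection{Weights}
Write $N_\tau(M)=\tr[M(M+\tau^2)^{-1}]$. Parts 1 and 2 select the offsets
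\[
\tau_j=\inf\{\tau>0:N_\tau(\hat C_1\hat C_2)\le2^j\},\qquad j=1,\dots,J=\lceil\log_2n\rceil .
\]
Parts 3 and 4 provide the weight operators
\begin{equation}\label{eq_W}
W_1(\tau)=(\hat C_3\hat C_4+\tau^2)^{-1}\hat C_3,\qquad W_2(\tau)=\tau\,(\hat C_3\hat C_4+\tau^2)^{-1}.
\end{equation}
The inverses exist because $\hat C_3\hat C_4$ has finite rank and nonnegative eigenvalues. With $C$ in place of both estimates, $W_1+W_2$ would lie between $(C+\tau)^{-1}$ and $2(C+\tau)^{-1}$.

The candidate directions are $u_{r,j,s}=W_s(\tau_j)Y_r$ for $s=1,2$. If $\tau_j=0$, we take the limit of $W_s(\tau)Y_r/\|W_s(\tau)Y_r\|$ as $\tau\downarrow0$. It exists because $W_s(\tau)Y_r$ is a rational function of $\tau$ with values in a finite-dimensional space. Throughout, $0/0=0$.

\subsubsection{Statistic and critical value}
Part 6 is projected on these directions. With $\bar V_6=q^{-1}\sum_bV_{6,b}$, let
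\[
t_r(u)=\frac{\big(\sum_b\psi_r(b)\ip u{V_{6,b}}\big)^2}{\sum_b\ip{u}{V_{6,b}-\bar V_6}^2},\qquad T_n=\max_{r,j,s}\frac{t_r(u_{r,j,s})}{w_{r,j}},\qquad w_{r,j}=\log\big(e\,r\min(j,J+1-j)\big).
\]
The \emph{cross-weighted test} rejects if $T_n>\hat c_\alpha$. Here $\hat c_\alpha$ is the $(1-\alpha)$-quantile of $T_n$ under uniform permutations of $V_{6,1},\dots,V_{6,q}$. The test is invariant under shifts, rescalings and isometries of $\cH$, and it does not estimate the long-run covariance. For projection tests in change point analysis see \citet{aston18}, for directions learned on a separate subsample see \citet{liu22}, and for block permutations see \citet{kirch07}.

\subsection{Null Behavior}

Let $\beta(h)$ be the coefficient of absolute regularity between $\sigma(\varepsilon_i:i\le0)$ and $\sigma(\varepsilon_i:i\ge h)$.

\begin{thm}\label{thm_level}
For any strictly stationary errors, $\Pb(T_n>\hat c_\alpha)\le\alpha+6q\beta(\ell)$ under $H_0$. Moreover, $\hat c_\alpha\le4\log(22/\alpha)$ for all data.
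\end{thm}

\subsection{Power Considerations}

For a nonnegative operator $S$ we write $\|v\|_S^2=\ip v{Sv}$.

\begin{ass}\label{ass_errors}
The errors are centered and strictly stationary with $\E\|\varepsilon_0\|^p<\infty$ for some $p>2$, and $C\ne0$. For some $\gamma>p/(p-2)$ and $\kappa<\infty$,
\[
\beta(h)\le\kappa h^{-\gamma}\quad(h\ge1),\qquad\big(\E|\ip v{\varepsilon_0}|^p\big)^{1/p}\le\kappa\|v\|_C\quad(v\in\cH).
\]
\end{ass}

Both inequalities are preserved, with the same constants, when a bounded linear map is applied to the errors. Hence they do not restrict the spectrum. Independent Gaussian errors satisfy them with $(p,\gamma,\kappa)=(4,3,2)$. Other examples are i.i.d.\ curves with independent scores whose standardized $p$-th moments are bounded, and finite moving averages of such curves with scalar coefficients that do not sum to zero.

\begin{ass}\label{ass_g}
The function $g$ is bounded, Riemann integrable and not almost everywhere constant.
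\end{ass}

This covers the abrupt, epidemic, multiple and gradual changes in Example~1 of \citet{krw}.

\begin{thm}\label{thm_power}
Let Assumptions~\ref{ass_errors} and \ref{ass_g} hold and let $\alpha,\eta\in(0,1)$. There are positive constants $c_0,K_0,n_0$, depending only on $\alpha,\eta,g,p,\gamma,\kappa$, with the following property. Let $n\ge n_0$, $m=\lfloor c_0n\rfloor$, $0<\rho\le\lambda_1$ and $R=R_m(\rho)$.
\begin{enumerate}[(a)]
\item The cross-weighted test rejects with probability at least $1-\eta$ if
\[
nD_\rho(\Delta)\ge K_0R\sqrt\Lambda,\qquad\Lambda=\log\log\big(16+\min(R^2,n/R^2)\big).
\]
\item The same holds with $\Lambda=1$ if the maximum in $T_n$ is restricted to one suitable $j$ and $w_{r,j}$ is replaced by $\log(er)$. Apart from the constants, this $j$ depends only on $n$, $\rho$ and $(\lambda_k)$. Theorem~\ref{thm_level} remains valid for this version.
\end{enumerate}
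\end{thm}

The test in (a) does not depend on $\rho$, so it benefits from whichever offset is most favorable. An iterated logarithm is the usual price of such adaptation \citep{spokoiny}. Here it disappears at both ends of the range, namely when $R$ is bounded and when $R^2$ is at least of order $n$.

\section{The Detection Boundary}\label{sec_boundary}

Assumption~\ref{ass_g} is in force throughout this section. The lower bounds concern i.i.d.\ $\mathcal N(0,C)$ errors and hold even if $g$ is known. We write $\Pb_{\Delta,C}$ and $\E_{\Delta,C}$ for this model.

\subsection{Minimax Rate}

Let $\lambda=(\lambda_k)\ne0$ be a nonincreasing summable sequence. Let $\mathcal C(\lambda)$ be the set of all operators $\sum_k\lambda_kv_k\otimes v_k$, where $(v_k)$ is an orthonormal sequence. Fix $\alpha,\eta>0$ with $\alpha+\eta<1$. Define $r_n^*(\lambda,\rho)$ as the infimum of all $r$ for which there is a test that, for all $\mu\in\cH$ and $C\in\mathcal C(\lambda)$, has size at most $\alpha$ and has power at least $1-\eta$ whenever $nD_\rho(\Delta)\ge r$.

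\begin{thm}\label{thm_minimax}
There are positive constants $c,c_0,K,n_0$, depending only on $\alpha,\eta,g$, such that for all $\lambda$, all $0<\rho\le\lambda_1$ and all $n\ge n_0$,
\[
c\,R_{n+2}(\rho)\le r_n^*(\lambda,\rho)\le K\,R_{\lfloor c_0n\rfloor}(\rho).
\]
\end{thm}

Since $R_m$ is nonincreasing in $m$, the two bounds determine the required sample size up to a constant factor, uniformly in $\lambda$ and $\rho$. If $\lambda_k\asymp k^{-a}$, then $r_n^*\asymp\rho^{-1/(2a)}$ for $\rho\ge n^{-a}$, which is also the rate for known covariance. For smaller offsets $r_n^*\asymp n^{1/2-a}/\rho$, and the cost of not knowing the eigenfunctions is unbounded.

\subsection{Individual Changes}

Against a single pair $(\Delta,C)$, the best test is built from that pair. A meaningful comparison must therefore exclude prior knowledge of directions. Call a possibly randomized test \emph{basis-free} if it depends on the data only through the inner products $\ip{X_i-\bar X_n}{X_k-\bar X_n}$. This class contains the cross-weighted test and all statistics of \citet{krw}, with any rule based on these inner products for choosing the dimension, the offset and the critical value. Define
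\[
S_m(\Delta,C)=\sup_{\rho>0}\frac{D_\rho(\Delta)}{R_m(\rho)} .
\]
Let $L_n$ be the number of intervals $[2^i,2^{i+1})$, $i\in\mathbb Z$, that contain at least one of $\lambda_1,\dots,\lambda_{20n}$. Then $L_n\le2+\log_2(\lambda_1/\lambda_{20n})$, which is $O(\log n)$ if the eigenvalues decay at most polynomially.

\begin{thm}\label{thm_individual}
Let $\Delta\in\cH$ and let $C\ne0$ be any covariance operator.
\begin{enumerate}[(a)]
\item Take $n\ge n_0$ and $m$ as in Theorem~\ref{thm_power}, and suppose $nS_m(\Delta,C)\ge K\sqrt{\log\log n}$, where $K$ depends on the same quantities as $K_0$. Then the cross-weighted test has power at least $1-\eta$ against $\Delta$ for all errors that satisfy Assumption~\ref{ass_errors} with a long-run covariance $C'\preceq C$.
\item For $n\ge3$ there is a covariance operator $0\ne C'\preceq C$ such that every basis-free test $\phi$ satisfies
\[
|\E_{\Delta,C'}\phi-\E_{0,C'}\phi|\le K\,L_n^{3/2}\;nS_{20n}(\Delta,C),
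\]
where $K$ depends only on $g$.
\end{enumerate}
\end{thm}

Up to the logarithmic factors, the size of $nS_m(\Delta,C)$ with $m\asymp n$ thus decides whether a basis-free test can detect $\Delta$ under all noise that is no larger than $C$.

When $\Delta$ is spread over the eigenfunctions, neither the logarithms nor the passage to $C'$ is needed. For the next two results, let $C$ be injective with orthonormal eigenbasis $(v_k)$, and write $f_k=\ip f{v_k}$ for $f\in\cH$.

\begin{prop}\label{prop_exact}
Let $m=900n$. Every basis-free test $\phi$ satisfies $|\E_{\Delta,C}\phi-\E_{0,C}\phi|\le K(n\Psi(\Delta)+n^{-1/2})$, where $K$ depends only on $g$ and
\[
\Psi(\Delta)^2=\sum_{k\le m}\frac{\Delta_k^4}{\lambda_k^2}+\frac{n\sum_{k>m}\Delta_k^4+\big(\sum_{k>m}\Delta_k^2\big)^2}{m\lambda_m^2+\sigma_m^2}.
\]
\end{prop}

\begin{thm}\label{thm_poly}
Fix $C$ with $\lambda_k\asymp k^{-a}$, $a>1$. Fix $f\in\cH$ with $\sum_{l\ge k}f_l^2\asymp k^{1-b}$ and $\sum_{l\ge k}f_l^4=O(k^{1-2b})$, where $b>1$ and $b\ne a+1/2$. Let $\Delta=\delta_nf$ with $\delta_n>0$, and put
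\[
\delta_n^*=\begin{cases}n^{-3/4-(a-b)/2},&b<a+1/2,\\ n^{-1/2},&b>a+1/2.\end{cases}
\]
If $\delta_n/\delta_n^*\to\infty$, the power of the cross-weighted test tends to one under Assumption~\ref{ass_errors}. If $\delta_n/\delta_n^*\to0$, then $\E_{\Delta,C}\phi_n-\E_{0,C}\phi_n\to0$ for every sequence of basis-free tests $\phi_n$.
\end{thm}

\begin{example}
Almost every realization $f$ of $\mathcal N(0,C)$ satisfies the conditions with $b=a$, by the strong law of large numbers on dyadic ranges of indices. A change that is as rough as the errors therefore has boundary $n^{-3/4}$, whatever the value of $a$. The same holds for Brownian motion errors on $[0,1]$ and $f=\mathbf 1_{(1/2,1]}$.
\end{example}

If $\sqrt n\|\Delta\|\to0$, the change moves the normalized CUSUM process by $o(1)$ in norm. CUSUM tests whose weight operator converges to a fixed bounded operator then have trivial asymptotic power. For $b<a+1/2$, Theorem~\ref{thm_poly} improves on these tests by a power of $n$. The effect is related to near-perfect classification of functional data \citep{delaigle}, but the thresholds differ. The Mahalanobis norm of $f$ is infinite for all $b\le a+1$, yet basis-free tests gain nothing in rate when $b>a+1/2$.

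\subsection{Comparison with the Weighted CUSUM Statistic}

Let $\hat C$ be the sample covariance operator of all observations. Consider the statistic of \citet{krw} with a free offset,
\[
T_{n,\operatorname{WF}}(\rho)=\max_{1\le k<n}\Big\|(\hat C+\rho)^{-1/2}\frac1{\sqrt n}\sum_{i\le k}(X_i-\bar X_n)\Big\|.
\]
The following example has one dominant component and many small ones, as arise from measurement errors on a fine grid.

\begin{prop}\label{prop_offset}
Let $(v_k)$ be orthonormal, $C_d=v_1\otimes v_1+d^{-1}\sum_{k=2}^{d+1}v_k\otimes v_k$ and $\Delta_d=d^{-1/8}v_{d+2}$. Then $S_m(\Delta_d,C_d)\ge d^{1/4}/\sqrt2$ for all $m\ge1$. Nevertheless, for each fixed $n\ge3$,
\[
\sup_{\rho>0}\ \sup_{x\in\R}\big|\Pb_{\Delta_d,C_d}(T_{n,\operatorname{WF}}(\rho)>x)-\Pb_{0,C_d}(T_{n,\operatorname{WF}}(\rho)>x)\big|\to0\qquad(d\to\infty).
\]
\end{prop}

For fixed $n\ge n_0$ and large $d$, the cross-weighted test has power at least $1-\eta$ in this example. The power of the weighted CUSUM test approaches its size, even if the offset and the critical value are chosen with knowledge of $\Delta_d$ and $C_d$.

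\section{Conclusions}

The rate $R_m(\rho)$ with $m\asymp n$ describes what covariance weighting can achieve when the covariance is unknown. It is attained under time dependence and without knowledge of the shape of the change, and it can be polynomially better than the usual root-$n$ rate.

The results concern rates. The constants are not sharp, and splitting into six parts will be costly in small samples. The change function is fixed, so changes whose location approaches the ends of the sample are not covered. We assume absolute regularity, which excludes some of the Bernoulli shifts allowed by \citet{krw}. We have not determined the exact logarithmic factors in Theorem~\ref{thm_individual}.

\appendix
\section{Consequences of the assumptions}\label{app_A}

In this appendix and in Section~\ref{app_B1}, $c$ and $K$ denote positive constants that may change from line to line and depend only on $\alpha,\eta,g,p,\gamma,\kappa$. A statement holds \emph{with high probability} (whp) if, for any prescribed $\eta'>0$, its constants can be chosen so that it has probability at least $1-\eta'$ for all $n\ge n_0$. We combine a bounded number of such statements, so $\eta'$ is a fixed fraction of $\eta$.

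\subsection{Sums of the error process}

We use the coupling lemma of \citet{berbee}; see also \citet[Chapter 5]{rio}. Let $\xi_1,\xi_2,\dots$ take values in Polish spaces, and suppose that the coefficient of absolute regularity between $\xi_k$ and $(\xi_1,\dots,\xi_{k-1})$ is at most $\beta$ for all $k$. Then, on an extended probability space, there are independent $\xi_k^*$ with the same laws as $\xi_k$ and $\Pb(\xi_k\ne\xi_k^*)\le\beta$.

Applied to the $6q$ blocks, this shows that treating them as independent changes any probability by at most $6q\beta(\ell)$. Under Assumption~\ref{ass_errors} this tends to zero. \emph{From now on the blocks are independent.} Errors at distance $h$ still satisfy the mixing bound $\beta(h)$.

\begin{lemma}\label{lem_moments}
Let Assumption~\ref{ass_errors} hold and put $\xi_i=\ip v{\varepsilon_i}$. There is $p'\in(2,3]$ such that, for all $v\in\cH$ and all $\ell\ge K$,
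\[
\E\xi_0^2\ge c\|v\|_C^2,\qquad\frac\ell2\|v\|_C^2\le\E\Big(\sum_{i\le\ell}\xi_i\Big)^2\le2\ell\|v\|_C^2,\qquad\E\Big|\sum_{i\le\ell}\xi_i\Big|^{p'}\le K\ell^{p'/2}\|v\|_C^{p'} .
\]
In particular, $C$ has finite trace.
\end{lemma}

\begin{proof}
Davydov's inequality gives $|\E\xi_0\xi_h|\le8\beta(h)^{1-2/p}\kappa^2\|v\|_C^2$, and these bounds are summable in $h$. Since $\|v\|_C^2=\sum_h\E\xi_0\xi_h$, the second claim follows. For a large constant $h_0$ we also get $\|v\|_C^2\le(2h_0+1)\E\xi_0^2+\|v\|_C^2/2$, which is the first claim.

By \citet[Theorem 4.1]{shao}, a centered sequence with strong mixing coefficients at most $\kappa h^{-\gamma}$ satisfies $\E|\sum_{i\le\ell}\xi_i|^{p'}\le K\ell^{p'/2}\max_i(\E|\xi_i|^p)^{p'/p}$ if $2<p'<p$ and $\gamma\ge pp'/(2(p-p'))$. This condition holds for $p'$ close to $2$.
\end{proof}

\subsection{Covariance estimation}

Let Assumptions~\ref{ass_errors} and \ref{ass_g} hold. Under the alternative the sample covariances contain the change, so we compare them with
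\[
\Gamma=C+\Delta\otimes\Delta .
\]
Almost surely, all differences $X_i-X_k$ are orthogonal to $\ker\Gamma$. Bounding a sample variance by the mean square about $\ip v\mu$ gives
\begin{equation}\label{eq_upper}
\E\|v\|_{\hat C_t}^2\le K\|v\|_\Gamma^2\qquad(v\in\cH).
\end{equation}
For $\tau>0$, a nonnegative operator $S$, a bounded operator $L$ and $y\in\cH$, the ridge regression formula reads
\begin{equation}\label{eq_Q}
Q_S(y;L):=\min_{x\in\cH}\big\{\|y-Lx\|_S^2+\tau^2\|x\|^2\big\}=\tau^2\ip{S^{1/2}y}{(S^{1/2}LL^*S^{1/2}+\tau^2)^{-1}S^{1/2}y}.
\end{equation}
The next lemma adapts the small-ball method of \citet{koltchinskii}.

\begin{lemma}\label{lem_cov}
Let $\hat C=\hat C_t$ for some $t$. Let $\tau>0$, $L$ and $y$ be deterministic with $N_\tau(L^*\Gamma L)\le c_1n$, where $c_1$ is a sufficiently small constant. Then the following hold whp.
\begin{enumerate}[(a)]
\item For all $a\in\R$ and $x\in\cH$,
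\[
\|ay-Lx\|_{\hat C}^2+\tau^2\|x\|^2\ge c\big(\|ay-Lx\|_\Gamma^2+\tau^2\|x\|^2\big).
\]
In particular, $L^*\hat CL+\tau^2\succeq c(L^*\Gamma L+\tau^2)$.
\item $c\,Q_\Gamma(y;L)\le Q_{\hat C}(y;L)\le K\,Q_\Gamma(y;L)$.
\item $c\,N_\tau(L^*\Gamma L)\le N_\tau(L^*\hat CL)\le K\,N_\tau(L^*\Gamma L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $f=(a,x)$ put $v_f=ay-Lx$ and $|f|^2=\|v_f\|_\Gamma^2+\tau^2\|x\|^2$. This is a Hilbert norm on $\R\times\cH$, unless $\Gamma y=0$. In that case $\hat Cy=0$ almost surely and we drop the coordinate $a$. The form $\|v_f\|_\Gamma^2$ has trace $N_\tau(L^*\Gamma L)$ on the subspace $a=0$, and the remaining dimension adds at most one. Hence, for an orthonormal basis $(f_l)$,
\begin{equation}\label{eq_trace}
\sum_l\|v_{f_l}\|_\Gamma^2\le1+c_1n .
\end{equation}
A unit vector $f$ either has $\tau^2\|x\|^2\ge3/4$ or belongs to $\mathcal F=\{f:|f|=1,\ \|v_f\|_\Gamma\ge1/2\}$. It therefore suffices to show $\inf_{\mathcal F}\|v_f\|_{\hat C}^2\ge c$.

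By Assumption~\ref{ass_g}, $g$ takes different values at two points of continuity in $(0,1)$. So there are two disjoint intervals such that $|g(z)-g(z')|\ge c$ for $z$ in the first and $z'$ in the second. For large $n$, each contains at least $cn$ points $i/n$ with $i\in I_t$. Given an integer $h$, choose $M\ge cn/h$ pairs $(i_k,i_k')$ in $I_t$, one index from each interval, such that all $2M$ indices are at least $h$ apart.

Replace the corresponding errors by independent copies using the coupling lemma. Let $U_k$ be the resulting version of $X_{i_k}-X_{i_k'}$. The $U_k$ are independent, and $\Pb(U_k\ne X_{i_k}-X_{i'_k})\le2\beta(h)$. By Assumption~\ref{ass_errors} and Lemma~\ref{lem_moments}, both the $L^2$-norm and the $L^p$-norm of $\ip v{U_k}$ are comparable to $\|v\|_\Gamma$. The Paley--Zygmund inequality yields a constant $a_0>0$, not depending on $h$, with $\Pb(|\ip{v_f}{U_k}|\ge a_0)\ge a_0$ for all $f\in\mathcal F$.

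Let $\varphi(z)=\min(|z|/a_0,1)$, so that $\E\varphi(\ip{v_f}{U_k})\ge a_0$ on $\mathcal F$. Symmetrization and the contraction principle \citep[Theorem 4.12]{ledoux} give
\[
\E\sup_{|f|\le1}\Big|\sum_{k\le M}\big[\varphi(\ip{v_f}{U_k})-\E\varphi(\ip{v_f}{U_k})\big]\Big|\le\frac4{a_0}\Big(\sum_{k,l}\E\ip{v_{f_l}}{U_k}^2\Big)^{1/2}.
\]
Using \eqref{eq_trace} and $0\le\varphi\le1$, we obtain
\[
\E\sup_{f\in\mathcal F}\Big(a_0-\frac1M\sum_{k\le M}\varphi(\ip{v_f}{X_{i_k}-X_{i_k'}})\Big)_+\le K\sqrt{\frac{h(1+c_1n)}{n}}+2\beta(h),
\]
with $K$ not depending on $h$. Choose $h$ large, then $c_1$ small, then $n_0$ large. By Markov's inequality, whp the average is at least $a_0/2$ for all $f\in\mathcal F$. On that event,
\[
\|v_f\|_{\hat C}^2\ge\frac1{2n}\sum_{k\le M}\ip{v_f}{X_{i_k}-X_{i_k'}}^2\ge\frac{Ma_0^4}{8n}\ge c .
\]

(b) The lower bound is (a) with $a=1$. Inserting the minimizer for $\Gamma$ and using \eqref{eq_upper} gives $\E Q_{\hat C}(y;L)\le KQ_\Gamma(y;L)$. Markov's inequality gives the upper bound.

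(c) For an orthonormal basis $(e_k)$ of $\cH$ we have $\tau^2N_\tau(L^*SL)=\sum_kQ_S(Le_k;L)$. The upper bound again follows by taking expectations. For the lower bound, give the index $k$ the weight $Q_\Gamma(Le_k;L)$. Each $k$ violates the lower bound in (b) with probability at most $\eta'$. Hence, with probability at least $1-2\eta'$, the violating indices carry at most half of the total weight.
\end{proof}

\begin{lemma}\label{lem_grid}
Let $1\le\nu\le cn$. There is $j=j(\nu)\le J$ with $\nu\le2^j\le K\nu$ and the following property. If $N_\rho(\Gamma^2)\le\nu$, then whp $\tau_j\le\rho$ and $N_\tau(\Gamma^2)\le K\nu$ for all positive $\tau\ge\tau_j$.
\end{lemma}

\begin{proof}
Let $\tau$ be deterministic with $N_\tau(\Gamma^2)\le cn$. Apply Lemma~\ref{lem_cov}(c) to $\hat C_1$ with $L=\Gamma^{1/2}$. Then apply it, given part 1, to $\hat C_2$ with $L=\hat C_1^{1/2}$. The operators $\Gamma^{1/2}\hat C_1\Gamma^{1/2}$ and $\hat C_1^{1/2}\Gamma\hat C_1^{1/2}$ have the same nonzero eigenvalues, and so do $\hat C_1^{1/2}\hat C_2\hat C_1^{1/2}$ and $\hat C_1\hat C_2$. Hence, for a constant $K_1\ge2$, whp
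\[
K_1^{-1}N_\tau(\Gamma^2)\le N_\tau(\hat C_1\hat C_2)\le K_1N_\tau(\Gamma^2).
\]
Let $j$ be minimal with $2^j\ge K_1\nu$. Taking $\tau=\rho$ shows $\tau_j\le\rho$. If some $\tau'>0$ has $N_{\tau'}(\Gamma^2)=K_12^{j+1}$, taking $\tau=\tau'$ shows $\tau_j\ge\tau'$. Otherwise $N_\tau(\Gamma^2)<K_12^{j+1}$ for all $\tau>0$ by continuity. In both cases the claim follows because $N_\tau$ is nonincreasing in $\tau$.
\end{proof}

\section{Proofs}

\subsection{Proofs of Section~\ref{sec_test}}\label{app_B1}

\begin{proof}[Proof of Theorem~\ref{thm_level}]
With independent blocks and under $H_0$, the sums $V_{6,1},\dots,V_{6,q}$ are i.i.d.\ and independent of all directions. The permutation test then has size at most $\alpha$. The coupling adds at most $6q\beta(\ell)$.

For the second claim, fix the data and put $x_b=\ip u{V_{6,b}}$. For a uniform permutation $\pi$, the sum $\sum_b\psi_r(\pi(b))x_b$ is centered. Reveal $\pi(1),\pi(2),\dots$ in turn. Given the past, the $b$-th increment of the Doob martingale is an affine function of $\psi_r(\pi(b))\in[-1,1]$. Its slope is $x_b-\bar x_{>b}$, where $\bar x_{>b}$ is the mean of $x_{b+1},\dots,x_q$. Helmert's identity gives
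\[
\sum_b(x_b-\bar x)^2=\sum_{b<q}\frac{q-b}{q-b+1}(x_b-\bar x_{>b})^2\ge\frac12\sum_{b<q}(x_b-\bar x_{>b})^2 .
\]
By the Azuma--Hoeffding inequality, the permutation probability of $t_r(u)>x$ is at most $2e^{-x/4}$. For $x\ge8$, a union bound shows that the permutation probability of $T_n>x$ is at most $8e^{-x/4}(\sum_kk^{-2})^2<22e^{-x/4}$. Both arguments also apply to the version in Theorem~\ref{thm_power}(b).
\end{proof}

For the power, fix the smallest $r\ge1$ with $g_r:=\int_0^1g(z)\cos(\pi rz)\,dz\ne0$. It exists by Assumption~\ref{ass_g}. As $g$ is bounded and continuous almost everywhere, dominated convergence gives
\begin{equation}\label{eq_riemann}
\frac1{q\ell}\sum_b\psi_r(b)\sum_{i\in I_{t,b}}g(i/n)\to g_r\qquad(t=5,6).
\end{equation}
The main step is to show that one of the two weight operators produces a good direction.

\begin{lemma}\label{lem_direction}
Let $\Delta\ne0$ and let $\tau>0$ be deterministic with $N:=N_\tau(\Gamma^2)\le cn$. Put $d=n\min(1,D_\tau(\Delta))$. Then whp there is $s\in\{1,2\}$ such that $u=W_s(\tau)Y_r$ is nonzero and
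\[
n\ip u\Delta^2\ge c\,\frac{d^2}{d+N}\,\|u\|_\Gamma^2 .
\]
\end{lemma}

\begin{proof}
Write $Y=Y_r=\theta+Z$ with $\theta=\E Y=a_n\Delta$. By \eqref{eq_riemann}, $cn\le a_n^2\le Kn$. Define
\[
H_1(y)=\ip y{\Gamma(\Gamma^2+\tau^2)^{-1}y},\qquad H_2(y)=\tau\ip y{(\Gamma^2+\tau^2)^{-1}y},\qquad H=H_1(\theta)+H_2(\theta).
\]
Since $(\Gamma+\tau)^2\succeq\Gamma^2+\tau^2$, the Sherman--Morrison formula gives
\begin{equation}\label{eq_H}
H\ge\ip\theta{(\Gamma+\tau)^{-1}\theta}=a_n^2\,\frac{D_\tau(\Delta)}{1+D_\tau(\Delta)}\ge cd .
\end{equation}
Let $A=\hat C_3^{1/2}$, $\Sigma=A\Gamma A$ and $\hat\Sigma=A\hat C_4A$. From $(\hat C_3\hat C_4+\tau^2)A=A(\hat\Sigma+\tau^2)$ we get
\[
W_1=A(\hat\Sigma+\tau^2)^{-1}A,\qquad\tau W_2y=y-A\hat x(y),\qquad\hat x(y)=(\hat\Sigma+\tau^2)^{-1}A\hat C_4y .
\]
The vector $\hat x(y)$ is the minimizer in $Q_{\hat C_4}(y;A)$. In Steps 1--3 we condition on $Y$, which is independent of parts 3 and 4. There $y$ ranges over $\{\theta,Y\}$, and all inequalities hold whp.

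\emph{Step 1: comparisons.} Apply Lemma~\ref{lem_cov} to $\hat C_3$ with $L=\Gamma^{1/2}$. By \eqref{eq_Q}, its parts (a), (b) and (c) give, in this order,
\begin{equation}\label{eq_step1}
Q_\Gamma(y;A)\le K\tau^2H_1(y),\qquad cH_1(y)\le\ip{Ay}{(\Sigma+\tau^2)^{-1}Ay}\le KH_1(y),\qquad N_\tau(\Sigma)\le KN .
\end{equation}
The last bound allows us to apply the lemma, given part 3, to $\hat C_4$ with $L=A$. Parts (a) and (b) give
\begin{equation}\label{eq_step1b}
\hat\Sigma+\tau^2\succeq c(\Sigma+\tau^2),\qquad\|W_2y\|_\Gamma^2+\|\hat x(y)\|^2\le\frac K{\tau^2}Q_{\hat C_4}(y;A)\le\frac K{\tau^2}Q_\Gamma(y;A)\le KH_1(y).
\end{equation}

\emph{Step 2: the operator $W_1$.} With $x=(\hat\Sigma+\tau^2)^{-1}AY$, the relations \eqref{eq_step1} and \eqref{eq_step1b} yield
\begin{equation}\label{eq_noise1}
\|W_1Y\|_\Gamma^2=\ip x{\Sigma x}\le K\ip{AY}{(\hat\Sigma+\tau^2)^{-1}AY}\le K\ip{AY}{(\Sigma+\tau^2)^{-1}AY}\le KH_1(Y).
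\end{equation}
Next let $x_0=(\Sigma+\tau^2)^{-1}A\theta$, which does not depend on part 4. By \eqref{eq_upper} and Markov's inequality, $\ip{x_0}{(\hat\Sigma+\tau^2)x_0}\le K\ip{A\theta}{x_0}$. The Cauchy--Schwarz inequality gives $\ip{A\theta}{x_0}^2\le\ip{W_1\theta}\theta\,\ip{x_0}{(\hat\Sigma+\tau^2)x_0}$. Therefore
\begin{equation}\label{eq_signal1}
\ip{W_1\theta}\theta\ge c\ip{A\theta}{x_0}\ge cH_1(\theta).
\end{equation}

\emph{Step 3: the operator $W_2$.} Split $\theta=\Gamma^{1/2}w+\theta'$, where $w=\Gamma^{3/2}(\Gamma^2+\tau^2)^{-1}\theta$ and $\theta'=\tau^2(\Gamma^2+\tau^2)^{-1}\theta$. Spectral calculus shows
\[
\|w\|^2\le H_1(\theta),\qquad\|\theta'\|_\Gamma^2\le\tau^2H_1(\theta),\qquad\ip\theta{\theta'}=\tau H_2(\theta).
\]
By \eqref{eq_upper} and Markov's inequality, $\|A\theta'\|^2\le K\tau^2H_1(\theta)$. Hence, by \eqref{eq_step1b},
\[
\ip{W_2\theta}\theta=\ip{\Gamma^{1/2}W_2\theta}w+\frac{\ip\theta{\theta'}}\tau-\frac{\ip{\hat x(\theta)}{A\theta'}}\tau\ge H_2(\theta)-KH_1(\theta).
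\]
We use this bound if $H_2(\theta)\ge2KH_1(\theta)$, and \eqref{eq_signal1} otherwise. In both cases
\begin{equation}\label{eq_signal}
\zeta:=\max_{s=1,2}\ip{W_s\theta}\theta\ge cH .
\end{equation}

\emph{Step 4: the noise in $Y$.} Let $s$ be a maximizer in \eqref{eq_signal}, chosen as a function of parts 3 and 4, and let $u=W_sY$. By Lemma~\ref{lem_moments}, the covariance of $Z$ is at most $K\Gamma$, so $\E H_1(Y)\le H+KN$. With \eqref{eq_step1b} and \eqref{eq_noise1}, whp
\[
\|u\|_\Gamma^2\le K(H+N).
\]
Now condition on parts 3 and 4 and write $\ip u\theta=\zeta+\ip Z{W_s^*\theta}$. The second term is a sum of $q$ independent centered variables. By Lemma~\ref{lem_moments} and the Berry--Esseen theorem, it either vanishes almost surely or is within Kolmogorov distance $Kq^{1-p'/2}$ of a centered normal law.

We need no bound on its variance. Indeed, every centered normal density is at most $1/(4|z|)$ at the point $z$. So a centered normal variable $\xi$ satisfies $\Pb(|\zeta+\xi|\le\epsilon|\zeta|)\le\epsilon$ for all $\zeta\ne0$ and $\epsilon\le1/2$. It follows that whp $|\ip u\theta|\ge cH>0$. Thus
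\[
n\ip u\Delta^2\ge c\ip u\theta^2\ge c\,\frac{H^2}{H+N}\,\|u\|_\Gamma^2,
\]
and \eqref{eq_H} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_power}]
We choose $c_0$ small, then $K_0\ge1$ large, and finally $n_0$ large.

\emph{Step 1: an offset that can be learned.} By interlacing, $N_\tau(\Gamma^2)\le1+\sum_k\min(1,\lambda_k/\tau)^2\le1+R_m(\tau)^2$ for all $\tau>0$. Also $R\ge1$, since $\rho\le\lambda_1$.

If $\rho\ge\sigma_m/\sqrt m$, put $\rho'=\rho$ and $\nu=2R^2\le4m$. Otherwise put $\rho'=\sigma_m/\sqrt m$ and $\nu=4m$. In the second case $R_m(\rho')^2\le2m$, and
\[
D_{\rho'}(\Delta)\ge\frac\rho{\rho'}D_\rho(\Delta)\ge\frac{\sqrt m}R\,D_\rho(\Delta)
\]
because $R\ge\sigma_m/\rho$. In both cases
\[
N_{\rho'}(\Gamma^2)\le\nu\le4c_0n,\qquad nD_{\rho'}(\Delta)\ge\tfrac12K_0\sqrt{\nu\Lambda},\qquad\Lambda\le K\nu .
\]
Take $j=j(\nu)$ from Lemma~\ref{lem_grid}. Then $\min(j,J+1-j)\le K+\log_2\min(\nu,n/\nu)$, and so $w_{r,j}\le K\Lambda$.

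\emph{Step 2: a good direction.} Condition on parts 1 and 2, on the event of Lemma~\ref{lem_grid} for $\rho'$. For positive $\tau\in[\tau_j,\rho']$, Lemma~\ref{lem_direction} applies with $N\le K\nu$ and $d\ge\min(n,K_0\sqrt{\nu\Lambda}/2)=K_0\sqrt{\nu\Lambda}/2$. Then $d^2/(d+N)\ge cK_0\Lambda$. If $\tau_j>0$, it follows that whp one of the directions $u=u_{r,j,s}$ satisfies
\begin{equation}\label{eq_good}
u\ne0,\qquad n\ip u\Delta^2\ge x\|u\|_\Gamma^2,\qquad x=cK_0\Lambda .
\end{equation}
If $\tau_j=0$, apply the lemma with $\tau=\rho'/k$ for $k\in\mathbb N$. By Fatou's lemma, whp its conclusion holds for infinitely many $k$ with the same $s$. The inequality in \eqref{eq_good} is homogeneous in $u$, so it passes to the normalized limit.

Since $u$ is a linear combination of differences of observations, it is orthogonal to $\ker\Gamma$. Hence \eqref{eq_good} implies $\|u\|_\Gamma>0$ and $\ip u\Delta\ne0$.

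\emph{Step 3: the test.} Condition on parts 1--5. By \eqref{eq_riemann}, Lemma~\ref{lem_moments} and Markov's inequality, whp
\[
\Big|\sum_b\psi_r(b)\ip u{V_{6,b}}\Big|\ge cn|\ip u\Delta|-K\sqrt n\|u\|_C,\qquad\sum_b\ip u{V_{6,b}-\bar V_6}^2\le K\Big(\frac{n^2}q\ip u\Delta^2+n\|u\|_C^2\Big).
\]
For large $K_0$, \eqref{eq_good} gives $t_r(u)\ge c\min(q,x)$. Hence $T_n\ge c\min(q/\Lambda,K_0)$. As $\Lambda\le\log\log(16+\sqrt n)$, this exceeds $4\log(22/\alpha)\ge\hat c_\alpha$ once $K_0$ and $n_0$ are large. This proves (a). The same proof with $\Lambda=1$ and $j=j(\nu)$ gives (b).
\end{proof}

\subsection{Proofs of Section~\ref{sec_boundary}}

For the lower bounds we take $\mu=0$. Transform the time index by an orthogonal matrix whose first row is proportional to $(g(i/n))_{i\le n}$. The sample becomes
\[
\theta+Z_0,\ Z_1,\dots,Z_{n-1},\qquad\theta=\Big(\sum_{i\le n}g(i/n)^2\Big)^{1/2}\Delta,
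\]
with i.i.d.\ $Z_i\sim\mathcal N(0,C)$. Note that $\sum_ig(i/n)^2\le n\sup g^2$. Let $G_\theta$ be the Gram matrix of these $n$ vectors. A basis-free test is a randomized function of $G_\theta$. It therefore suffices to bound the total variation distance $\TV(G_\theta,G_0)$ between the two laws.

The first tool is the classical mixture over random signs \citep{ingster}. Below, $\omega_k$ are independent uniform signs.

\begin{lemma}\label{lem_signs}
Let $Y$ be Gaussian with covariance $C$ and independent of the signs. Let $h_k$ lie in the range of $C^{1/2}$, and assume that $F=(\ip{C^{-1/2}h_k}{C^{-1/2}h_l})_{k,l}$ has finite trace. Then
\[
\TV\Big(Y+\sum_k\omega_kh_k,\ Y\Big)\le2\|F\|_{\HS}.
\]
In particular, let $v_k$, $k\in I$, be finitely many orthonormal eigenvectors of $C$ with eigenvalues $\lambda_k>0$. Setting the coordinates $\theta_k$, $k\in I$, to zero changes the law of $G_\theta$ by at most $2(\sum_{k\in I}\theta_k^4/\lambda_k^2)^{1/2}$.
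\end{lemma}

\begin{proof}
We may assume $\|F\|_{\HS}\le1/2$. By the Cameron--Martin formula, the $\chi^2$-divergence satisfies $1+\chi^2=\E\exp(\omega^TF\omega')$, where $\omega'$ is an independent copy of $\omega$. Since $\cosh z\le e^{z^2/2}$, replacing first $\omega$ and then $\omega'$ by standard normal variables can only increase this expectation. Thus
\[
1+\chi^2\le\det(I-F^2)^{-1/2}\le(1-\|F\|_{\HS}^2)^{-1/2}\le1+\|F\|_{\HS}^2,
\]
and the first claim follows. For the second, reflecting an eigenvector preserves both $\mathcal N(0,C)$ and all inner products. Hence the law of $G_\theta$ is unchanged if the $\theta_k$ receive random signs. Take $h_k=\theta_kv_k$.
\end{proof}

The second tool explains the term $\sigma_m$ in the rate. Let $E$ be the $n\times n$ matrix with a one in the upper left corner and zeros elsewhere.

\begin{lemma}\label{lem_diag}
If $\sigma_{n+2}>0$, then $\TV(G_\theta+tE,G_\theta)\le|t|/(2\sigma_{n+2})$ for all $\theta\in\cH$ and $t\in\R$. In particular, $\TV(G_\theta,G_0)\le\|\theta\|^2/(2\sigma_{n+2})$ if $C\theta=0$.
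\end{lemma}

\begin{proof}
Put $Y=\theta+Z_0$. Condition on $Z_1,\dots,Z_{n-1}$ and on the $n-1$ inner products $\ip Y{Z_i}$. This fixes all entries of $G_\theta$ except $\|Y\|^2$. The conditional law of $Y$ is Gaussian, and its covariance differs from $C$ by an operator of rank at most $n-1$. Its ordered eigenvalues therefore satisfy $l_k\ge\lambda_{k+n-1}$.

A noncentral $\chi_1^2$ variable is distributed as the sum of a central one and an independent nonnegative variable. So $\|Y\|^2$ is conditionally distributed as $\Xi=\sum_kl_k\xi_k^2$ plus an independent variable, where the $\xi_k$ are i.i.d.\ standard normal. It suffices to bound $\TV(\Xi+t,\Xi)$.

Let $a_k=\min(l_k,l_4)$ and $s^2=\sum_ka_k^2$. Then $s\ge\sigma_{n+2}$ and $4a_k^2\le s^2$. As $1+xy\ge(1+y)^x$ for $0\le x\le1$ and $y\ge0$,
\[
|\E e^{iz\Xi}|=\prod_k(1+4l_k^2z^2)^{-1/4}\le\prod_k(1+s^2z^2)^{-a_k^2/s^2}=\frac1{1+s^2z^2}.
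\]
Hence $\Xi$ has a density bounded by $1/(2s)$. As a convergent sum of independent gamma variables, $\Xi$ is self-decomposable. Every self-decomposable law on $\R$ is unimodal \citep{yamazato}. Shifting a unimodal density by $t$ changes the law by at most $|t|$ times the supremum of the density. This proves the first claim. If $C\theta=0$, then $G_\theta=G_0+\|\theta\|^2E$, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_minimax}]
The upper bound follows from Theorems~\ref{thm_level} and \ref{thm_power}(b), since $\beta(\ell)=0$.

For the lower bound, let $m=n+2$. Take an orthonormal sequence $v_0,v_1,\dots$ and $C=\sum_{k\ge1}\lambda_kv_k\otimes v_k$. Choose $d>m$ with $\sigma^2:=\sum_{m<k\le d}\lambda_k^2\ge\sigma_m^2/4$. Put $w_k=\lambda_k/(\lambda_k+\rho)$ and $|w|^2=\sum_{k=1}^mw_k^2$. For $\delta>0$, define $\theta=\sum_{k=0}^m\theta_kv_k$ by
\[
\theta_0^2=\delta\sigma,\qquad\theta_k^2=\delta\lambda_kw_k/|w|\quad(1\le k\le m).
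\]
Then $D_\rho(\theta)=\delta(\sigma/\rho+|w|)\ge\delta R_m(\rho)/2$. The corresponding $\Delta$ thus has $nD_\rho(\Delta)\ge c\delta R_m(\rho)$.

Project the sample on $V=\operatorname{span}(v_0,\dots,v_d)$ and consider the Gram matrix of the projections. Removing $\theta_1,\dots,\theta_m$ changes its law by at most $2\delta$, by Lemma~\ref{lem_signs}. Removing $\theta_0$ then changes it by at most $\delta/2$, by Lemma~\ref{lem_diag}.

Let $U$ be Haar distributed on the orthogonal group of $V$, and let it act as the identity on $V^\perp$. Compare the mixture over the null parameters $(0,UCU^*)$ with the mixture over the alternatives $(U\Delta,UCU^*)$. All these alternatives have the same value of $D_\rho$. The components in $V^\perp$ are independent of the rest and have the same law under both mixtures. The components in $V$ are rotation invariant, so their conditional law given their Gram matrix is the same under both. The mixtures are therefore within distance $5\delta/2$. For $\delta=(1-\alpha-\eta)/3$, no test meets both error requirements.
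\end{proof}

In the next two proofs we write $s_m^2=m\lambda_m^2+\sigma_m^2=\sum_k\min(\lambda_k,\lambda_m)^2$.

\begin{proof}[Proof of Theorem~\ref{thm_individual}]
(a) Passing from $C$ to $C'\preceq C$ can only increase $D_\rho(\Delta)$ and decrease each eigenvalue. So $S_m(\Delta,C')\ge S_m(\Delta,C)$, and we may assume $C'=C$. For $\rho\ge\lambda_1$ we have $R_m(\rho)=\|C\|_{\HS}/\rho$ and $\|\Delta\|^2/2\le\rho D_\rho(\Delta)\le\|\Delta\|^2$. Hence the supremum over $\rho\le\lambda_1$ is at least $S_m/2$, and Theorem~\ref{thm_power}(a) applies.

(b) Let $m=20n$, $L=L_n$ and $S=S_m(\theta,C)\le KnS_m(\Delta,C)$. We may assume $S<\infty$. Call the span of the eigenvectors with $k\le m$ and $\lambda_k>0$ the \emph{head}, and its orthogonal complement the \emph{tail}. Let $\theta'$ be the tail component of $\theta$. For $\rho>\lambda_m$ we have $\|\theta'\|^2\le2\rho D_\rho(\theta)\le2S\rho R_m(\rho)$. Letting $\rho\downarrow\lambda_m$ gives
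\begin{equation}\label{eq_tail}
\|\theta'\|^2\le2Ss_m .
\end{equation}

Split the head into $L$ levels. Level $j$ has dimension $d_j$ and eigenvalues in the dyadic interval $[\rho_j,2\rho_j)$. Let $e_j$ be the squared norm of the component of $\theta$ in level $j$, and put $B_j=\sum_id_i\min(\rho_i,\rho_j)^2$. Then
\begin{equation}\label{eq_ej}
e_j\le3\rho_jD_{\rho_j}(\theta)\le3S\rho_jR_m(\rho_j)\le3S(4B_j+\sigma_m^2)^{1/2}.
\end{equation}

\emph{Construction of $C'$.} In each level choose an orthonormal basis such that the component of $\theta$ is a multiple of the first vector. Call this the signal vector and the others free. On the head, $C'$ will be diagonal in these bases.
\begin{itemize}
\item If $B_j\ge\sigma_m^2$, choose $i$ with $d_i\min(\rho_i,\rho_j)^2\ge B_j/L$. Form a group from the signal vector of level $j$ and $\lfloor d_i/(2L)\rfloor$ free vectors of level $i$. Give all of them the eigenvalue $\min(\rho_i,\rho_j)$. The groups can be chosen disjoint because $L\lfloor d_i/(2L)\rfloor\le d_i-1$.
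\item If $B_j<\sigma_m^2$, give the signal vector of level $j$ the eigenvalue zero.
\item Give each unused free vector of level $i$ the eigenvalue $\rho_i$.
\end{itemize}
On the tail, put $C'=C-(C\theta')\otimes(C\theta')/\|\theta'\|_C^2$, or $C'=C$ if $C\theta'=0$. Then $0\preceq C'\preceq C$ and $C'\theta'=0$. From now on the errors have covariance $C'$.

\emph{The groups.} On the span of a group, $C'$ is a multiple of the identity. We may therefore choose an eigenbasis in which the component of $\theta$ has equal coordinates. The group of level $j$ has at least $d_i/(2L)$ members. By \eqref{eq_ej}, its contribution to the sum in Lemma~\ref{lem_signs} is at most
\[
\frac{2Le_j^2}{d_i\min(\rho_i,\rho_j)^2}\le\frac{2L^2e_j^2}{B_j}\le90L^2S^2 .
\]
Removing the components in all groups thus changes the law of $G_\theta$ by at most $KL^{3/2}S$.

\emph{The remainder.} What is left of $\theta$ lies in $\ker C'$. By \eqref{eq_tail} and \eqref{eq_ej}, its squared norm is at most $(7L+2)Ss_m$. If $s_m=0$, the remainder vanishes, $C'$ is positive on the head, and we are done. Otherwise $\lambda_m>0$ and all $\rho_i\ge\lambda_m/2$. We claim that the eigenvalues $\lambda_k'$ of $C'$ satisfy
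\[
\sum_k\min(\lambda_k',\lambda_m)^2\ge s_m^2/5-\lambda_m^2 .
\]
By interlacing, the tail contributes at least $\sigma_m^2-\lambda_m^2$. If no signal vector received the eigenvalue zero, the head contributes at least $m\lambda_m^2/4$. If one did, then $\sigma_m^2>B_j\ge m\lambda_m^2/4$, so $\sigma_m^2\ge s_m^2/5$. The claim follows in both cases. Consequently,
\[
\sum_{k>n+2}\lambda_k'^2\ge s_m^2/5-(n+3)\lambda_m^2\ge s_m^2/10 .
\]
In particular $C'\ne0$. By Lemma~\ref{lem_diag}, removing the remainder changes the law of the Gram matrix by at most $KLS$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_exact}]
Write $s=s_m$, $\Psi=\Psi(\theta)\le Kn\Psi(\Delta)$ and $x=\sum_{k>m}\theta_k^2$. Then $x\le s\Psi$ and $900n\lambda_m^2\le s^2$. By Lemma~\ref{lem_signs}, removing the coordinates $k\le m$ of $\theta$ costs at most $2\Psi$.

We remove the other coordinates in three rounds, one for each residue class modulo 3. It suffices to bound the cost of one round by $K(\Psi+n^{-1/2})$. Let $\vartheta$ be the current mean, $\cJ$ the class to be removed, and $\cJ',\cJ''$ the other two classes. The noise in $\cJ'$ will hide the effect on the off-diagonal entries of the Gram matrix. The noise in $\cJ''$ will hide the effect on the diagonal.

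Put $\xi=\sum_{k\in\cJ}\omega_k\vartheta_kv_k$ and $Y=Z_0+\sum_{k\notin\cJ}\vartheta_kv_k$. Let $G(y)$ be the Gram matrix of $(y,Z_1,\dots,Z_{n-1})$. By reflection invariance, we have to compare $G(Y+\xi)$ with $G(Y)$. Define independent standard normal vectors $z_k\in\R^{n-1}$ by $\ip{Z_i}{v_k}=\sqrt{\lambda_k}z_{k,i}$, and let
\[
b=(\ip\xi{Z_i})_{1\le i<n}=\sum_{k\in\cJ}\omega_k\vartheta_k\sqrt{\lambda_k}z_k,\qquad\text{so that}\quad\E|b|^2\le n\lambda_mx .
\]

\emph{Step 1: a substitute for $\xi$ in the class $\cJ'$.} Let $a_k=\min(\lambda_k,\lambda_m)$, $\bar s^2=\sum_{k\in\cJ'}a_k^2$ and $\Omega=\sum_{k\in\cJ'}a_k^2z_kz_k^T$. Then $\bar s^2\ge300n\lambda_m^2$. As $(a_k)$ is nonincreasing, also $\bar s^2\ge s^2/3-\lambda_m^2\ge s^2/4$.

For i.i.d.\ standard normal $\zeta_k$, Lemma~1 of \citet{laurent} gives
\[
\Pb\Big(\Big|\sum_ka_k^2(\zeta_k^2-1)\Big|>2\big(u\textstyle\sum_ka_k^4\big)^{1/2}+2u\max_ka_k^2\Big)\le2e^{-u}.
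\]
Use this on $\cJ'$ with $u=3n$, for each point of a $1/4$-net of the unit sphere of $\R^{n-1}$ with at most $9^n$ points. We get $\|\Omega-\bar s^2I\|\le0.44\,\bar s^2$ outside an event of probability at most $2(9e^{-3})^n$. Hence $\mathcal A=\{\Omega\succeq s^2I/8\}$ satisfies $\Pb(\mathcal A^c)\le Kn^{-1/2}$. On $\mathcal A$ define
\[
h=\sum_{k\in\cJ'}\frac{a_k^2}{\sqrt{\lambda_k}}\,(z_k^T\Omega^{-1}b)\,v_k,
\]
and put $h=0$ otherwise. On $\mathcal A$ we have $\ip h{Z_i}=b_i$ for $1\le i<n$, and $\sum_{k\in\cJ'}a_k^2(z_k^T\Omega^{-1}b)^2=b^T\Omega^{-1}b\le8|b|^2/s^2$. Since $a_k\le\lambda_k$ and $a_k\le\lambda_m$, this gives
\begin{equation}\label{eq_h}
\|C^{-1/2}h\|^2\le\frac{8|b|^2}{s^2},\qquad\|h\|^2\le\frac{8\lambda_m|b|^2}{s^2},\qquad\|h\|_C^2\le\frac{8\lambda_m^2|b|^2}{s^2}.
\end{equation}
In particular, $\E\|h\|^2\le x$ and $\E\|h\|_C^2\le\lambda_mx$.

\emph{Step 2: from $Y+\xi$ to $Y+h$.} On $\mathcal A$ we have $G(Y+\xi)=G(Y+h)+tE$, where
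\[
t=\|\xi\|^2+2\ip{Z_0}\xi-\|h\|^2-2\ip Yh .
\]
As $Z_0$ is independent of $(\xi,h)$, we get $\E|t|\le4x+4\sqrt{\lambda_mx}\le6x+2\lambda_m$.

Condition on the signs and on all coordinates in $\cJ\cup\cJ'$. This fixes $t$ and $\mathcal A$. The matrix $G(Y+h)$ is then a constant plus the Gram matrix of the coordinates in $\cJ''$. After deleting the $n+2$ largest eigenvalues in $\cJ''$, the squares of the others sum to at least $s^2/4-(n+2)\lambda_m^2\ge s^2/5$. Lemma~\ref{lem_diag} yields
\[
\TV(G(Y+\xi),G(Y+h))\le\Pb(\mathcal A^c)+K\,\E|t|/s\le K(\Psi+n^{-1/2}).
\]

\emph{Step 3: from $Y+h$ to $Y$.} Condition on $Z_1,\dots,Z_{n-1}$. Then $h$ is linear in the signs, and \eqref{eq_h} remains valid when the signs are replaced by arbitrary real coefficients. So the matrix $F$ of Lemma~\ref{lem_signs} satisfies $0\preceq F\preceq8F_0/s^2$, where $(F_0)_{kl}=\vartheta_k\vartheta_l\sqrt{\lambda_k\lambda_l}\,z_k^Tz_l$ for $k,l\in\cJ$. We have $\E(z_k^Tz_l)^2\le n$ for $k\ne l$ and $\E|z_k|^4\le n^2$. Therefore
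\[
\E\|F_0\|_{\HS}^2\le n\lambda_m^2\Big(x^2+n\sum_{k>m}\theta_k^4\Big)\le s^4\Psi^2 .
\]
Lemma~\ref{lem_signs} now gives $\TV(G(Y+h),G(Y))\le16\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_poly}]
Fix $\eta$ and take $m=\lfloor c_0n\rfloor$ from Theorem~\ref{thm_power}. If $b>a+1/2$, use $\rho=\lambda_1$. Then $R_m(\rho)$ and $\Lambda$ are bounded, while $nD_\rho(\Delta)\asymp n\delta_n^2\to\infty$. If $b<a+1/2$, use $\rho=\lambda_m$. Then $R_m(\rho)^2\asymp n$, so $\Lambda$ is bounded, and
\[
\frac{nD_\rho(\Delta)}{R_m(\rho)}\ge c\sqrt n\,\frac{\delta_n^2}{\lambda_m}\sum_{k>m}f_k^2\asymp\delta_n^2\,n^{3/2+a-b}=(\delta_n/\delta_n^*)^2\to\infty .
\]
As $\eta$ is arbitrary, the power tends to one.

For the converse, take $m=900n$ in Proposition~\ref{prop_exact}. The range $2^j\le k<2^{j+1}$ contributes $O(2^{j(1+2a-2b)})$ to the first term of $\Psi(f)^2$. The second term is $O(n^{1+2a-2b})$. Hence $\Psi(f)^2=O(1+n^{1+2a-2b})$, and $n\Psi(\Delta)=n\delta_n^2\Psi(f)=O((\delta_n/\delta_n^*)^2)\to0$.
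\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_offset}]
For $\rho=d^{-1/2}$ we have $D_\rho(\Delta_d)=d^{1/4}$ and $R_m(\rho)^2\le2$. This proves the first claim.

Let $M_d$ be the Gram matrix of the centered observations, regarded as an operator on $\mathbf 1^\perp\subset\R^n$. By the law of large numbers, under both hypotheses $M_d$ converges in law to $M=I+zz^T$, where $z$ is standard normal on $\mathbf 1^\perp$. Let $c_k\in\mathbf 1^\perp$ have entries $\mathbf 1[i\le k]-k/n$, and put $t=n\rho$. Then
\[
T_{n,\operatorname{WF}}(\rho)^2=\max_kc_k^TM_d(M_d+t)^{-1}c_k=\max_k\Big(\frac{|c_k|^2}{1+t}+\frac{t\,f_k(t,M_d)}{(1+t)^2}\Big),
\]
where $f_k(t,M)=(1+t)\,c_k^T(M-I)(M+t)^{-1}c_k$. Every event $\{T_{n,\operatorname{WF}}(\rho)\le x\}$ with $x\ge0$ thus has the form $\{f_k(t,M_d)\le y_k\text{ for all }k\}$ with deterministic $y_k$.

Each $f_k$ extends to a jointly continuous function of $t\in[0,\infty]$ and $M\succ0$. At the limit,
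\[
f_k(t,M)=\frac{1+t}{1+t+|z|^2}\,(c_k^Tz)^2,
\]
which has no atoms for any $t\in[0,\infty]$, because $n\ge3$. Along any subsequence with $t_d\to t\in[0,\infty]$, the vectors $(f_k(t_d,M_d))_k$ converge under both hypotheses to the same law, and this law has continuous marginals. Their joint distribution functions therefore converge uniformly. Compactness of $[0,\infty]$ completes the proof.
\end{proof}

\end{document}
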